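\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\begin{document}
\title{BMO interpolation for positive semigroups without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Junge--Mei interpolation theorem for every semigroup of positive Dunford--Schwartz operators on a semifinite von Neumann algebra. No Markov dilation, symmetry or complete positivity is assumed. For symmetric semigroups the constant has the optimal order $p$. As an application, the generator has a bounded $H^\infty$-calculus on $L_p$ for $1<p<\infty$.
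\end{abstract}

\maketitle
{\small {\bf Mathematics subject classification}: 46L51 (42B25 46B70 47A60 47D06)}

\section*{Introduction}

In much of harmonic analysis a semigroup of operators can take the place of the metric. Junge and Mei \cite{JM} studied BMO spaces defined by a semigroup on a von Neumann algebra and showed that they are endpoints of the $L_p$ scale. Their semigroups are unital, completely positive and symmetric, and they are assumed to admit a Markov dilation. The definition of BMO needs none of these properties. This article answers the following question affirmatively.

\begin{prob}
Let $T_t=e^{-tA}$ be a semigroup of positive maps which are contractive on $L_1$ and on $L_\infty$.
\begin{enumerate}
\item[(a)] Are its BMO spaces endpoints for complex interpolation?
\item[(b)] Are the imaginary powers of $A$ bounded on one of them, and hence on $L_p$?
\item[(c)] Are the constants independent of the algebra and of the semigroup?
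\end{enumerate}
\end{prob}

The earlier results on (a) that we know of in this generality pass through martingales. Caspers \cite{Ca} and Caspers and Vos \cite{CV} extended \cite{JM} to $\sigma$-finite algebras, assuming a modular dilation. Dilations in discrete time suffice on finite algebras \cite{CJSZ}. Recent applications of the theorem still verify the dilation hypothesis \cite{M3,XZ}. Junge, Ricard and Shlyakhtenko \cite{JRS} announced that symmetric completely positive Markov semigroups always have a dilation. Outside this class dilations need not exist: there are completely positive counterexamples on $M_4$ \cite{HM}, and a semigroup which is not completely positive never has one.

Concerning (b), the general $H^\infty$-calculus theorems on noncommutative $L_p$ in \cite{JLX,Ar} also rest on dilations. Ferguson, Mei and Simanek \cite{FMS} obtained an $H^\infty$-calculus on the Poisson BMO space under complete positivity and the curvature condition $\Gamma^2\ge0$.

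Here is the main result. Let $\N$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Put $Q(x)=\frac12(x^*x+xx^*)$ and
\[
\|x\|_{BMO(\T)}=\sup_{t>0}\|T_tQ(x-T_tx)\|^{\frac12}.
\]
Up to a factor $\sqrt2$, this is the maximum of the row and column norms of \cite{JM}. As there, $L_p^0$ is the complement of the fixed points in $L_p$.

\begin{theorem}\label{main}
Let $(T_t)$ be a weak$^*$ continuous semigroup of normal positive maps on $\N$ with $T_t1\le1$ and $\tau\circ T_t\le\tau$. Then
\[
[BMO(\T),L_1^0(\N)]_{\frac1p}=L_p^0(\N),\qquad 1<p<\infty,
\]
with constants depending only on $p$. If the $T_t$ are symmetric, the constants are at most $cp$, and this order is optimal. The same holds for the spaces $BMO(\PP)=BMO(\partial)$ and $bmo(\PP)$ of the subordinated Poisson semigroup.
\end{theorem}

Under the same hypotheses, $A$ has a bounded $H^\infty$-calculus of every angle greater than $\frac\pi2$ on $BMO(\PP)$ (Theorem \ref{mult}) and on $L_p(\N)$ (Corollary \ref{Lp}). The first statement removes the curvature condition from \cite{FMS}.

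The main new tool is Lemma \ref{stop}, a stopping time construction carried out inside $\N$ with positive contractions instead of projections. Its ancestors are the weak type inequalities of Cuculescu \cite{Cu} and Yeadon \cite{Ye}. We combine it with a triangular decomposition modelled on Randrianantoanina's \cite{Ra}, and with Stein's convexity argument for the $g$-function \cite{St}. Related uses of convex functionals along a semigroup appear in \cite{LLL,GJXZ}.

\section{Preliminaries and notation}

\subsection{Noncommutative $L_p$ spaces}
We write $L_p=L_p(\N,\tau)$ and $\Sc=L_1\cap\N$. The operator norm is $\|\cdot\|$, and $p'$ is the conjugate index of $p$. Constants $c$ depend only on their subscripts and may change from line to line.

We have $Q(x)=(\operatorname{Re}x)^2+(\operatorname{Im}x)^2$, $\tau Q(x)=\|x\|_2^2$ and $\frac12\|x\|^2\le\|Q(x)\|\le\|x\|^2$. For each positive functional $\omega$, $\omega(Q(\cdot))^{1/2}$ is a Hilbertian seminorm. Kadison's inequality for selfadjoint elements and the Cauchy--Schwarz inequality give
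\begin{equation}\label{KS}
Q(Sx)\le SQ(x),\qquad Q\Big(\int ky\,d\mu\Big)\le\int|k|\,d\mu\int|k|\,Q(y)\,d\mu
\end{equation}
for positive maps $S$ with $S1\le1$ and scalar functions $k$.

\subsection{Positive semigroups}
Throughout, $(T_t)$ is as in Theorem \ref{main}. It extends to a strongly continuous semigroup of positive contractions on $L_p$, $1\le p<\infty$; see \cite[Section 1]{JX}. Its generator on $L_2$ is $-A$. The adjoint semigroup, defined by $\tau(T_t(x)y)=\tau(xT_t^*(y))$, satisfies the same hypotheses. We call $(T_t)$ \emph{symmetric} if $T_t^*=T_t$.

The Poisson semigroup is
\[
P_t=\int_0^\infty\phi_t(u)T_u\,du,\qquad \phi_t(u)=\frac{t}{2\sqrt\pi}\,e^{-\frac{t^2}{4u}}u^{-\frac32}.
\]
Its kernel satisfies $|\partial_t^n\phi_t|\le c_nt^{-n}\phi_{t/2}$ and $\partial_t^2\phi_t=\partial_u\phi_t$. Therefore $t\mapsto P_t$ is smooth on $(0,\infty)$ in the operator norm of every $L_p$, $1\le p\le\infty$, and in these norms
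\begin{equation}\label{smooth}
\|P_t^{(n)}\|\le c_nt^{-n},\qquad P_t''=\lim_{\eps\to0}\eps^{-1}(1-T_\eps)P_t .
\end{equation}
The symbol $P_{2s}'$ denotes the derivative evaluated at $2s$. Since $\phi_t/t$ decreases in $t$, we have Mei's inequality \cite{M1}
\begin{equation}\label{mono}
P_sf\le\frac stP_tf\qquad(f\ge0,\ 0<t\le s).
\end{equation}

By the mean ergodic theorem, $P_t$ converges strongly on $L_2$, as $t\to\infty$, to the orthogonal projection $E$ onto $\ker A$. This projection extends to a contraction on $L_p$ for $1\le p<\infty$, and we let $L_p^0$ be its kernel. By density, $P_tx\to Ex$ in $L_p$ if $x\in L_p$ and $1<p<\infty$. If $x\in L_1$, the convergence holds in $L_1+\N$.

We use the maximal ergodic theorem of Junge and Xu \cite[Theorem 4.5]{JX} in the following form. For $1<r<\infty$ and $0\le f\in L_r$ there is $F\in L_r$ with
\begin{equation}\label{max}
P_tf\le F\quad(t>0),\qquad \|F\|_r\le c_r\|f\|_r .
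\end{equation}
Their statement is for the averages $\frac1t\int_0^tT_uf\,du$. It implies \eqref{max} because $\phi_1$ has a decreasing integrable majorant.

\begin{lemma}\label{convex}
Put $\psi(v)=\min(v,v^2)$.
\begin{enumerate}
\item[(i)] For $x\in L_2$ we have $\int_0^\infty\|P_s'x\|_2^2\,s\,ds\le\frac12\|x\|_2^2$.
\item[(ii)] For $f\in\Sc_+$, $\la>0$ and $u_s=P_sf$ we have
\[
\int_0^\infty\|(\la+u_s)^{-\frac12}u_s'(\la+u_s)^{-\frac12}\|_2^2\,s\,ds\le\tau\psi(f/\la).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A convex $C^2$ function $h:(0,\infty)\to[0,M]$ satisfies $\int_0^\infty h''(s)s\,ds=h(0+)-h(\infty)\le M$.

(i) Take $h(s)=\|P_sx\|_2^2$. By \eqref{smooth}, $\operatorname{Re}\langle P_s''x,P_sx\rangle\ge0$. Hence $h''(s)\ge2\|P_s'x\|_2^2$.

(ii) We may assume $\la=1$. Let $\varphi(v)=v-\log(1+v)$, so that $0\le\varphi\le\psi$, and take $h(s)=\tau\varphi(u_s)$. Since $u_s$ is smooth in $\Sc$ and $\varphi'(v)=1-(1+v)^{-1}$,
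\[
h''(s)=\|(1+u_s)^{-\frac12}u_s'(1+u_s)^{-\frac12}\|_2^2+\tau(\varphi'(u_s)u_s'').
\]
Let $S$ be $T_\eps$ or $P_s$, let $u\in\Sc_+$, and let $v>0$. From $Su\le v+S((u-v)_+)$ we get $\tau(eSu)\le v\tau(e)+\tau((u-v)_+)$ for every projection $e$ of finite trace. The choices $e=1_{(v,\infty)}(Su)$ and $e=1_{(v,\infty)}(u)$ give
\[
\tau((Su-v)_+)\le\tau((u-v)_+),\qquad \tau\big(1_{(v,\infty)}(u)(u-Su)\big)\ge0 .
\]
Integrate both against $\varphi''(v)\,dv$. The first inequality yields $h\le\tau\varphi(f)$. The second, together with \eqref{smooth}, yields $\tau(\varphi'(u_s)u_s'')\ge0$.
\end{proof}

For $x\in L_2$ the function $\|P_v'x\|_2$ decreases. By (i), $vP_v'x\to0$ both as $v\to0$ and as $v\to\infty$. Thus $x-Ex=\int_0^\infty P_v''x\,v\,dv$. Substituting $v=3s$, we obtain the absolutely convergent formula
\begin{equation}\label{dual}
\tau((x-Ex)f)=9\int_0^\infty\tau\big(P_{2s}'x\cdot(P_s^*)'f\big)\,s\,ds\qquad(x,f\in L_2).
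\end{equation}

\section{BMO norms associated with positive semigroups}

Let $\D$ be the space of families $\xi=(\xi_s)_{s>0}$ in $L_1+\N$ such that $P_t\xi_s=\xi_{s+t}$, with the topology of pointwise convergence. Each $x\in L_1+\N$ gives the family $(P_s'x)_s$. This map is injective on the sum of the spaces $L_p^0$, because $P_s'x\equiv0$ forces $x=P_tx\to0$. All our interpolation couples are formed inside $\D$.

Let $BMO(\partial)$ consist of the $\N$-valued $\xi\in\D$ for which
\[
\|\xi\|_\partial=\sup_{t>0}\Big\|\int_0^tP_tQ(\xi_s)\,s\,ds\Big\|^{\frac12}<\infty .
\]
For $s\le t$ we have $Q(\xi_{2t})\le P_{2t-s}Q(\xi_s)\le2P_tQ(\xi_s)$. Integration against $s\,ds$ gives
\begin{equation}\label{bloch}
\|Q(\xi_{2t})\|\le4t^{-2}\|\xi\|_\partial^2 .
\end{equation}
With Fatou's lemma, this shows that $BMO(\partial)$ is a Banach space continuously embedded in $\D$. For $x\in\N$ we also set
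\[
\|x\|_{BMO(\PP)}=\sup_t\|P_tQ(x-P_tx)\|^{\frac12},\qquad
\|x\|_{bmo(\PP)}=\sup_t\|P_tQ(x)-Q(P_tx)\|^{\frac12}.
\]

The next proof uses the Green kernel of Meyer's model (see \cite[Section 4]{JM}), but not the underlying process.

\begin{lemma}\label{green}
For $x\in\N$ and $t>0$,
\[
\int_0^tP_{2t}Q(P_s'x)\,s\,ds\le P_tQ(x)-Q(P_tx).
\]
\end{lemma}

\begin{proof}
We may assume $x=x^*$. Fix $\delta>0$ and put $u_s=P_{s+\delta}x$ and $K_s=\frac12\int_{|t-s|}^{t+s}P_v\,dv$. For $s\ne t$, \eqref{smooth} gives
\[
K_s''=\tfrac12(P_{t+s}'-P_{|t-s|}')=\lim_{\eps\to0}\eps^{-1}(1-T_\eps)K_s .
\]
Apply $\eps^{-1}K_s$ to the inequality $T_\eps(u_s^2)-(T_\eps u_s)^2\ge0$ and let $\eps\to0$. We find $K_s''(u_s^2)\le K_s(u_su_s''+u_s''u_s)$. Hence $Z(s)=K_s((u_s^2)')-K_s'(u_s^2)$ satisfies $Z'(s)\ge2K_s((u_s')^2)$ for $s\neq t$.

Now $Z(0)=-P_t(u_0^2)$, and $Z(\infty)=0$ by \eqref{smooth}. In the weak$^*$ topology, $Z(t+)-Z(t-)=u_t^2$. Therefore
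\[
2\int_0^\infty K_s((u_s')^2)\,ds\le P_t(u_0^2)-u_t^2\le P_{t+\delta}(x^2)-(P_{t+\delta}x)^2 .
\]
By \eqref{mono}, $2K_s\ge sP_{2t}$ on positive elements when $s\le t$. Let $\delta\to0$.
\end{proof}

For the semigroups of \cite{JM}, the upper bounds for $\|x\|_\partial$ below are proved in \cite[Section 2]{JM}, and so is the comparison with $BMO(\T)$, whose proof we follow. See also \cite{M1,M2,FMS}.

\begin{theorem}\label{compare}
For $x\in\N$, with absolute constants,
\[
\|x\|_\partial\simeq\|x\|_{BMO(\PP)}\le c\min\{\|x\|_{BMO(\T)},\|x\|_{bmo(\PP)}\}.
\]
\end{theorem}

\begin{proof}
Write $\xi_s=P_s'x$. By \eqref{KS} and \eqref{mono},
\begin{equation}\label{half}
\int_0^{2t}P_{2t}Q(\xi_s)\,s\,ds=4\int_0^tP_{2t}Q(\xi_{2s})\,s\,ds\le6\int_0^tP_{2t}Q(\xi_s)\,s\,ds .
\end{equation}
So Lemma \ref{green} gives $\|x\|_\partial\le\sqrt6\,\|x\|_{bmo(\PP)}$.

Suppose $\|x\|_{BMO(\PP)}\le1$ and put $y=x-P_tx$. Then $\|P_ty\|\le\sqrt2$, so $\|\xi_{2t}-\xi_{3t}\|=\|P_t'P_ty\|\le c/t$. Since $\xi_s\to0$ at infinity, telescoping gives $\|\xi_s\|\le c/s$. Lemma \ref{green} applied to $y$ gives $\int_0^tP_{2t}Q(\xi_s-\xi_{s+t})\,s\,ds\le1$. As $\|\xi_{s+t}\|\le c/t$, \eqref{half} yields $\|x\|_\partial\le c$.

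Conversely, suppose $\|x\|_\partial\le1$. Fix $t>0$ and a normal state $\omega$. Let $H$ be the Hilbert space obtained from $\N$ with the seminorm $\|z\|_H^2=\omega(P_tQ(z))$. By \eqref{KS} and \eqref{mono}, $\|P_sz\|_H^2\le(1+s/t)\|z\|_H^2$. Thus $V_s=e^{-s/t}P_s$ is a semigroup on $H$ with $\|V_s\|\le e^{-s/2t}$. It is weakly continuous, hence strongly continuous. The bound on $\partial_s\phi_s$ gives $Q(sP_s'z)\le cP_{s/2}Q(z)$, so $\|sV_s'\|\le c$.

We use McIntosh's theorem (\cite{Mc}; see \cite[Theorems 7.1.7 and 7.3.1]{Ha}). It says that a strongly continuous contraction semigroup on a Hilbert space, with injective generator and $\sup_s\|sV_s'\|\le M$, satisfies
\[
\|y\|_H^2\le c_M\int_0^\infty\|V_s'y\|_H^2\,s\,ds .
\]
For $y=x-P_tx$ we have $V_s'y=e^{-s/t}\big(\xi_s-\xi_{s+t}+t^{-1}\int_s^{s+t}\xi_v\,dv\big)$. By \eqref{bloch},
\[
\|V_s'y\|_H\le1_{\{s\le t\}}\|\xi_s\|_H+ct^{-1}e^{-s/t}\big(1+\log(1+t/s)\big).
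\]
Hence $\|y\|_H\le c$. Taking suprema over $\omega$ and $t$ gives $\|x\|_{BMO(\PP)}\le c$.

Finally suppose $\|x\|_{BMO(\T)}\le1$. Then $Q(T_wx-T_{2w}x)\le1$ for all $w$, and $T_uQ(x-T_wx)\le1$ for $w\le u$. Telescoping along $w=2^{-n}v$ gives $\|T_uQ(x-T_vx)\|^{1/2}\le2+|\log_2(v/u)|$. By \eqref{KS},
\[
\|P_tQ(x-P_tx)\|\le\int_0^\infty\!\!\int_0^\infty\phi_t(u)\phi_t(v)\big(2+|\log_2(v/u)|\big)^2\,du\,dv .
\]
This integral is finite and does not depend on $t$.
\end{proof}

For $\xi\in\D$ put $R_n\xi=-\int_{1/n}^n\xi_s\,ds$. On $L_1+\N$ this is the operator $P_{1/n}-P_n$. The family associated with $R_n\xi$ is $(\xi_{s+1/n}-\xi_{s+n})_s$. By \eqref{KS} and \eqref{bloch}, $R_n$ maps $BMO(\partial)$ boundedly into $\N$, and
\begin{equation}\label{Rn}
\|R_n\xi\|_\partial\le2\|\xi\|_\partial,\qquad \|\xi\|_\partial\le\liminf_n\|R_n\xi\|_\partial\qquad(\xi\in BMO(\partial)).
\end{equation}

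We define $BMO(\T)$ as the space of $\xi\in BMO(\partial)$ for which the norm $\sup_n\|R_n\xi\|_{BMO(\T)}$ is finite. On $\N$ this changes the original seminorm by a factor at most $2$, because $(1-T_t)R_nx\to(1-T_t)x$ weak$^*$. The same recipe defines $BMO(\PP)$ and $bmo(\PP)$. By Theorem \ref{compare} and \eqref{Rn}, $BMO(\PP)=BMO(\partial)$. Moreover, each of the three spaces is a Banach space $X$ for which the canonical maps
\begin{equation}\label{sandwich}
\N\longrightarrow X\subset BMO(\partial)
\end{equation}
are bounded by absolute constants. The interpolation theorem uses nothing else about $X$, so it applies to any other completion satisfying \eqref{sandwich}.

\section{Bounded holomorphic multipliers on BMO}

Fix $\frac\pi2<\theta<\pi$. Let $\Phi$ be holomorphic on $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ with $|\Phi|\le1$. On $L_2^0$ the operator $A$ is injective and m-accretive, so $\Phi(A)$ is a contraction there \cite[Theorem 7.1.7]{Ha}. We set $\Phi(A)=0$ on $\ker A$.

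\begin{theorem}\label{mult}
The operator $\Phi(A)$ extends to $BMO(\partial)+L_2^0$, and $\|\Phi(A)\xi\|_\partial\le c_\theta\|\xi\|_\partial$.
\end{theorem}

\begin{proof}
For $v>0$ let $k_v$ be the inverse Laplace transform of $v\sqrt z\,e^{-v\sqrt z}\Phi(z)$. Computing it on the rays $\arg z=\pm\theta'$, where $\frac\pi2<\theta'<\theta$, we get for some $\delta=\delta(\theta')>0$
\[
|k_v(u)|\le\int_0^\infty v\sqrt\rho\,e^{-\delta v\sqrt\rho-\delta u\rho}\,d\rho\le c_\theta\kappa_v(u),\qquad \kappa_v(u)=\min(v^{-2},vu^{-\frac32}).
\]
Note that $\int_0^\infty\kappa_v=3$. We claim that
\begin{equation}\label{conv}
\phi_t*\kappa_v\le c\,\phi_t\qquad(v\le t).
\end{equation}
By scaling, take $t=1$. On $(0,\frac16]$ the function $\phi_1$ increases, which gives the claim there. Both factors are at most $u^{-3/2}$ and have integral at most $3$, so their convolution is at most $cu^{-3/2}$. For $u\ge\frac16$ this is at most $c\phi_1(u)$.

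Put $M_v=\int_0^\infty k_v(u)T_u\,du$. For $\xi\in BMO(\partial)+L_2^0$ define
\[
\eta_s=2\int_{s/2}^\infty M_v\xi_v\,\frac{dv}v .
\]
The integral converges by \eqref{smooth} and \eqref{bloch}. Comparing Laplace transforms gives $P_tM_v/v=M_{v+t}/(v+t)$, so $\eta\in\D$. If $\xi_s=P_s'x$ with $x\in L_2^0$, then $M_v\xi_v/v=-P_{2v}''\Phi(A)x$, and so $\eta_s=P_s'\Phi(A)x$. Thus $\xi\mapsto\eta$ extends $\Phi(A)$.

Let $\|\xi\|_\partial\le1$. By \eqref{KS} with the weight $v^{-2}$, we have $sQ(\eta_s)\le8\int_{s/2}^\infty Q(M_v\xi_v)\,dv$. Hence
\[
\int_0^tP_tQ(\eta_s)\,s\,ds\le8\int_0^\infty\min(2v,t)\,P_tQ(M_v\xi_v)\,dv .
\]
For $v\le t$, \eqref{KS} and \eqref{conv} give $P_tQ(M_v\xi_v)\le c_\theta P_tQ(\xi_v)$. For $v>t$, \eqref{bloch} gives $\|Q(M_v\xi_v)\|\le c_\theta v^{-2}$. Each range therefore contributes at most $c_\theta$.
\end{proof}

\section{Stopping times for positive semigroups}

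In this section we fix $0\ne f\in\Sc_+$ and an integer $N\ge1$ with $2^N\ge\|f\|$. Unless stated otherwise, the indices $j,k,l$ run from $-N$ to $N$. Put
\[
t_k=2^k,\qquad m_j=\tau\psi(2^{-j}f)>0\quad(j\in\mathbb Z).
\]
The bound $\psi(v)\le v$ and the summation of two geometric series give
\begin{equation}\label{mj}
2^{2j}m_j\le2^j\tau(f),\qquad \sum_{j\in\mathbb Z}2^{jr}m_j\le\frac{2}{(r-1)(2-r)}\|f\|_r^r\quad(1<r<2).
\end{equation}

\subsection{A partition of unity}
The operator $d_k^j$ below replaces the event that the supremum of $P_tf$ over $t\ge t_k$ is of size $2^j$.

\begin{lemma}\label{stop}
There are $d_k^j\in\N_+$ and $b_k^j\in\Sc_+$ such that
\begin{enumerate}
\item[(i)] $\sum_jd_k^j=1$ and $\|(P_{t_k}f)^{\frac12}d_k^j(P_{t_k}f)^{\frac12}\|\le2^j$;
\item[(ii)] $\sum_{i>j}d_k^i=\sum_{l\ge k}P^*_{t_l-t_k}b_l^j$;
\item[(iii)] $\sum_k\tau(b_k^j)\le4m_{j+1}$.
\end{enumerate}
\end{lemma}

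\begin{proof}
We use downward induction on $k$. Write $f_k=P_{t_k}f$. Put $v^j=P_{t_k}^*(\sum_{i>j}d_{k+1}^i)$ if $k<N$, and $v^j=0$ if $k=N$. Then $1\ge v^{-N}\ge\dots\ge v^N=0$. Set $v^{-N-1}=1$ and $b_k^{-N-1}=0$. For $j=-N,\dots,N$ in this order, define
\[
w=v^{j-1}-v^j+b_k^{j-1}\ge0,\qquad e=1_{(2^j,\infty)}(w^{\frac12}f_kw^{\frac12}),
\]
\[
b_k^j=w^{\frac12}ew^{\frac12},\qquad d_k^j=w^{\frac12}(1-e)w^{\frac12}.
\]
Telescoping gives
\begin{equation}\label{tele}
\sum_{i\le j}d_k^i=1-v^j-b_k^j .
\end{equation}
In particular $w=d_k^j+b_k^j\le1$. For $j=N$ this forces $e=0$, and so $\sum_jd_k^j=1$. Also
\[
\|f_k^{\frac12}d_k^jf_k^{\frac12}\|=\|(1-e)w^{\frac12}f_kw^{\frac12}(1-e)\|\le2^j .
\]
This proves (i). By \eqref{tele}, $\sum_{i>j}d_k^i=v^j+b_k^j$. Since $t_{k+1}-t_k=t_k$, (ii) follows by induction.

For (iii), observe that
\[
2^j\tau(b_k^j)\le2^j\tau(e)\le\tau(ew^{\frac12}f_kw^{\frac12})=\tau(fP_{t_k}^*b_k^j)<\infty .
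\]
Let $\beta=\sum_k\tau(b_k^j)$ and $W=\sum_kP_{t_k}^*b_k^j$. Then $\tau(W)\le\beta$. By (ii), $W=P^*_{t_{-N}}(\sum_{i>j}d_{-N}^i)\le1$. Hence
\[
2^j\beta\le\tau(fW)\le\tau((f-2^{j-1})_+)+2^{j-1}\beta .
\]
It follows that $\beta\le\tau((2^{1-j}f-1)_+)$. This is at most $4m_{j+1}$, because $(4v-1)_+\le4\psi(v)$.
\end{proof}

\subsection{A Carleson estimate}
For $2<p<\infty$ let $\|\cdot\|_{(p)}$ be the norm of $[BMO(\partial),L_2^0]_{2/p}$. Given $a\ge1$, put $I_k=[at_k,2at_k)$ and
\[
n_j(\xi)^2=\sum_k\int_{I_k}\tau\big(d_k^jQ(\xi_{2s})\big)\,s\,ds .
\]

\begin{lemma}\label{carl}
For $x\in\Sc$ we have $n_{-N}(x)\le\|x\|_2$ and
\[
\Big(\sum_{j>-N}m_j^{1-\frac p2}n_j(x)^p\Big)^{\frac1p}\le c_a\|x\|_{(p)} .
\]
\end{lemma}

\begin{proof}
Since $\sum_jd_k^j=1$, Lemma \ref{convex}(i) gives
\begin{equation}\label{n2}
\sum_jn_j(y)^2\le\|y\|_2^2\qquad(y\in L_2).
\end{equation}
Now let $\xi\in BMO(\partial)$ and $j>-N$. By Lemma \ref{stop}(ii) at level $j-1$,
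\[
n_j(\xi)^2\le\sum_l\tau(b_l^{j-1}h_l),\qquad h_l=\sum_{k\le l}\int_{I_k}P_{t_l-t_k}Q(\xi_{2s})\,s\,ds .
\]
If $s\in I_k$ and $s\le t_l$, then $t_l\le t_l-t_k+s\le2t_l$. In this range
\[
P_{t_l-t_k}Q(\xi_{2s})\le P_{t_l-t_k+s}Q(\xi_s)\le2P_{t_l}Q(\xi_s).
\]
For $t_l<s<2at_l$ we use \eqref{bloch}. Together these give $\|h_l\|\le(2+4\log(2a))\|\xi\|_\partial^2$. By Lemma \ref{stop}(iii),
\begin{equation}\label{ninf}
n_j(\xi)\le c_am_j^{\frac12}\|\xi\|_\partial\qquad(j>-N).
\end{equation}

For $j>-N$, $n_j$ is thus a seminorm on $BMO(\partial)+L_2^0$. Choose linear functionals $\ell_j$ with $|\ell_j|\le n_j$ and $\ell_j(x)=n_j(x)$. Give the index $j$ the mass $m_j$. By \eqref{n2} and \eqref{ninf}, the map $\xi\mapsto(m_j^{-1/2}\ell_j(\xi))_j$ has norm at most $1$ from $L_2^0$ to $\ell_2(m)$, and at most $c_a$ from $BMO(\partial)$ to $\ell_\infty$. Interpolating this map and evaluating it at $x$ completes the proof.
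\end{proof}

\subsection{A triangular decomposition}

\begin{lemma}\label{pair}
Let $u_s=P_s^*f$ and $\Delta=[2^{-N},2^{N+1})$. Let $d^j:\Delta\to\N_+$ be step functions with $\sum_jd^j(s)=1$ and $\|u_s^{1/2}d^j(s)u_s^{1/2}\|\le2^{j+1}$. Then, for $x\in L_2$,
\[
\int_\Delta|\tau(P_{2s}'x\cdot u_s')|\,s\,ds\le10\sum_j2^jm_j^{\frac12}\Big(\int_\Delta\tau\big(d^j(s)Q(P_{2s}'x)\big)\,s\,ds\Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Fix $s$, drop it from the notation, and put $y=P_{2s}'x$. Let $\rho^j=\sum_{i\le j}d^i$, with $\rho^{-N-1}=0$. Then
\[
u'=\sum_j\big(d^ju'\rho^j+\rho^{j-1}u'd^j\big).
\]
Put $z_j=(2^j+u)^{1/2}$ and $H_j=\|z_j^{-1}u'z_j^{-1}\|_2$. Whenever $0\le b\le\rho^j$,
\[
\|b^{\frac12}z_j\|^2\le2^j+\|u^{\frac12}\rho^ju^{\frac12}\|\le5\cdot2^j .
\]
Apply this to $b=d^j$, $\rho^j$ and $\rho^{j-1}$. Both $\|(d^j)^{1/2}u'\rho^j\|_2$ and $\|\rho^{j-1}u'(d^j)^{1/2}\|_2$ are then at most $5\cdot2^jH_j$. Therefore
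\[
|\tau(yu')|\le5\sum_j2^jH_j\big(\|y(d^j)^{\frac12}\|_2+\|(d^j)^{\frac12}y\|_2\big)\le10\sum_j2^jH_j\,\tau(d^jQ(y))^{\frac12}.
\]
Lemma \ref{convex}(ii), applied to the adjoint semigroup, gives $\int_0^\infty H_j^2\,s\,ds\le m_j$. Integrate and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Interpolation}

The interpolation theorem reduces to the following estimate.

\begin{prop}\label{key}
Let $2<p<\infty$ and $x\in\Sc$. Then $\|x-Ex\|_p\le c_p\|x\|_{(p)}$. If $(T_t)$ is symmetric and $p\ge4$, one can take $c_p=cp$.
\end{prop}

In its proof we write $r=p'$ and $\xi_s=P_s'x$. Up to a factor $4$, the norm $\|x-Ex\|_p$ is the supremum of $|\tau((x-Ex)f)|$ over $f\in\Sc_+$ with $\|f\|_r=1$.

\subsection{The symmetric case}
Fix such an $f$ and take $a=1$. For $s\in I_k$ we have $P_s^*f=P_sf\le2P_{t_k}f$. So Lemma \ref{pair} applies with $d^j(s)=d_k^j$ on $I_k$, and \eqref{dual} gives
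\[
|\tau((x-Ex)f)|\le90\limsup_{N\to\infty}\sum_j2^jm_j^{\frac12}n_j(x).
\]
The term $j=-N$ is at most $(2^{-N}\tau(f))^{1/2}\|x\|_2$, which tends to $0$. By H\"older's inequality, \eqref{mj} and Lemma \ref{carl}, the other terms sum to at most
\[
\Big(\sum_j2^{jr}m_j\Big)^{\frac1r}\Big(\sum_{j>-N}m_j^{1-\frac p2}n_j(x)^p\Big)^{\frac1p}\le\frac{c}{(r-1)(2-r)}\|x\|_{(p)} .
\]
For $p\ge4$ the constant is at most $cp$. \qed

\subsection{The general case}
Without symmetry, Lemma \ref{pair} asks for a partition adapted to $P^*$, whereas Lemma \ref{carl} concerns one adapted to $P$. We connect the two through a square function. For measurable families $y=(y_s)$ with $\int_0^\infty\|y_s\|_{\Sc}^2\,s\,ds<\infty$, put
\[
G(y)=\Big(\int_0^\infty Q(y_s)\,s\,ds\Big)^{\frac12}.
\]
For $p\ge2$ the functional $\|G(y)\|_p$ is a supremum of Hilbertian seminorms, so it satisfies the triangle inequality.

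It is enough to prove Proposition \ref{key} for $R_nx$ in place of $x$. Indeed, $\|R_nx\|_{(p)}\le2\|x\|_{(p)}$ and $R_nx\to x-Ex$ in $L_p$. We may therefore assume that $Ex=0$ and $\|\xi_s\|_{\Sc}=O(\min(1,s^{-2}))$. In particular $\|G(\xi)\|_p<\infty$. Put $\gamma=2-r\in(0,1)$, so that $\frac\gamma r+\frac2p=1$.

\begin{lemma}\label{step1}
$\|x\|_p\le c_p\|G(\xi)\|_p$.
\end{lemma}

\begin{proof}
Let $f\in\Sc_+$ with $\|f\|_r=1$. By \eqref{max} there is $F$ with $P_s^*f\le F$ for all $s$ and $\|F\|_r\le c_p$. Let $d^j$ be the spectral projection of $F$ for $(2^{j-1},2^j]$, with the two extreme intervals replaced by $[0,2^{-N}]$ and $(2^{N-1},\infty)$. Then $\|d^j(P_s^*f)d^j\|\le2^j$; for $j=N$ this holds because $\|f\|\le2^N$.

Apply Lemma \ref{pair} and \eqref{dual}. The term $j=-N$ disappears in the limit as before. The others are bounded by a multiple of
\[
\sum_{j>-N}2^jm_j^{\frac12}\tau(d^jG(\xi)^2)^{\frac12}\le\Big(\sum_j2^{jr}m_j\Big)^{\frac12}\tau\big((2F)^\gamma G(\xi)^2\big)^{\frac12}\le c_p\|G(\xi)\|_p .\qedhere
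\]
\end{proof}

For $a\ge1$ define $\sigma(s)=2^k$ when $a2^k\le s<a2^{k+1}$, $k\in\mathbb Z$.

\begin{lemma}\label{step2}
$\|G((P^*_{\sigma(s)}\xi_{2s})_s)\|_p\le c_{p,a}\|x\|_{(p)}$.
\end{lemma}

\begin{proof}
Let $h\in\Sc_+$ with $\|h\|_{(p/2)'}=1$. Then $f=h^{1/\gamma}\in\Sc_+$ and $\|f\|_r=1$. Apply Lemma \ref{stop} to $f$. We claim that
\begin{equation}\label{dom}
P_{t_k}h\le c_p\sum_j2^{j\gamma}d_k^j .
\end{equation}
For $i\in\mathbb Z$ let $v_i=P_{t_k}(1_{(2^{i-1},2^i]}(f))$. Since $v_i\le1$ and $v_i\le2^{1-i}P_{t_k}f$, Lemma \ref{stop}(i) gives $d_k^jv_id_k^j\le\min(1,2^{1+j-i})d_k^j$. Put $\eps=\frac12\min(\gamma,1-\gamma)$. The operator Cauchy--Schwarz inequality yields
\[
v_i=\Big|\sum_jv_i^{\frac12}d_k^j\Big|^2\le c_\eps\sum_j2^{\eps|i-j|}\min(1,2^{1+j-i})\,d_k^j .
\]
Since $P_{t_k}h\le\sum_i2^{i\gamma}v_i$, summation over $i$ proves \eqref{dom}.

By \eqref{KS}, \eqref{dom} and H\"older's inequality,
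\begin{align*}
\sum_k\int_{I_k}\tau\big(hQ(P_{t_k}^*\xi_{2s})\big)\,s\,ds&\le c_p\sum_j2^{j\gamma}n_j(x)^2\\
&\le c_p2^{-N\gamma}\|x\|_2^2+c_p\Big(\sum_j2^{jr}m_j\Big)^{\frac\gamma r}\Big(\sum_{j>-N}m_j^{1-\frac p2}n_j(x)^p\Big)^{\frac2p}.
\end{align*}
Use \eqref{mj} and Lemma \ref{carl}, let $N\to\infty$, and take the supremum over $h$.
\end{proof}

\begin{lemma}\label{step3}
Let $(Dy)_s=(1-P^*_{\sigma(s)})P_sy_s$. There is $a\ge1$, depending only on $p$, such that $\|G(Dy)\|_p\le\frac14\|G(y)\|_p$ for all $y$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(s)\le s/a$ and $v=P_sy_s$. Since $P_\sigma^*$ is the Hilbert space adjoint of the contraction $P_\sigma$, \eqref{smooth} gives
\[
\|v-P_\sigma^*v\|_2^2\le2\operatorname{Re}\langle v-P_\sigma v,v\rangle\le2\|(P_s-P_{s+\sigma})y_s\|_2\|y_s\|_2\le\frac ca\|y_s\|_2^2 .
\]
Thus $\|G(Dy)\|_2^2\le\frac ca\|G(y)\|_2^2$.

Next, $Q((Dy)_s)\le2(P_s+P_\sigma^*P_s)Q(y_s)$. For $0\le h\in L_{p'}$, two applications of \eqref{max} give $H$ with $P_s^*(h+P_\sigma h)\le H$ for all $s$ and $\|H\|_{p'}\le c_p\|h\|_{p'}$. By duality, $\|G(Dy)\|_{2p}\le c_p\|G(y)\|_{2p}$, uniformly in $a$.

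We interpolate these two bounds by Marcinkiewicz's argument. Let $g=G(y)$ and $\la>0$. Put $e=1_{[0,\la]}(g)$, $y^0_s=ey_se$ and $y^1=y-y^0$. Then
\[
G(y^0)^2\le eg^2,\qquad \|G(y^1)\|_2^2\le2\tau((1-e)g^2).
\]
Also $G(Dy)^2\le2G(Dy^0)^2+2G(Dy^1)^2$. Distribution functions are monotone and subadditive \cite{FK}, so for every $\eta>0$
\[
\tau\big(1_{(2\eta\la,\infty)}(G(Dy))\big)\le\frac{c_p\,\tau(eg^{2p})}{(\eta\la)^{2p}}+\frac{c\,\tau((1-e)g^2)}{a(\eta\la)^2}.
\]
Integration against $p(2\eta)^p\la^{p-1}d\la$ gives
\[
\|G(Dy)\|_p^p\le c_p\big(\eta^{-p}+a^{-1}\eta^{p-2}\big)\|g\|_p^p .
\]
Choose first $\eta$ and then $a$ large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $a$ from Lemma \ref{step3}. We have $\xi_{2s}=(D\xi)_s+P^*_{\sigma(s)}\xi_{2s}$ and $G((\xi_{2s})_s)=\frac12G(\xi)$. Lemmas \ref{step2} and \ref{step3} give
\[
\tfrac12\|G(\xi)\|_p\le\tfrac14\|G(\xi)\|_p+c_p\|x\|_{(p)} .
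\]
Since $\|G(\xi)\|_p$ is finite, the first term on the right can be absorbed. Lemma \ref{step1} finishes the proof.
\end{proof}

\subsection{The interpolation theorem}

\begin{theorem}\label{intpol}
Let $X$ be a Banach space satisfying \eqref{sandwich}, and let $1\le q<p<\infty$. Then
\[
[X,L_q^0]_{\frac qp}=L_p^0 .
\]
The constants depend only on $p$ and on the norms of the maps in \eqref{sandwich}. For symmetric semigroups they are $O(p)$.
\end{theorem}

\begin{proof}
Interpolating the canonical maps $\N\to X$ and $1-E:L_q\to L_q^0$ gives $L_p^0\subset[X,L_q^0]_{q/p}$, with norm bounded independently of $p$ and $q$. For the converse we may take $X=BMO(\partial)$.

First let $q=1$. We follow the idea of Wolff's theorem \cite{Wo}. By \cite[Lemma 4.2.3]{BL} it suffices to consider finite sums $U(z)=\sum_i\varphi_i(z)x_i$ with $x_i\in X\cap L_1^0$. Here the scalar functions $\varphi_i$ are continuous on the strip $0\le\operatorname{Re}z\le1$, holomorphic inside, and vanish at infinity. Assume $\|U(it)\|_\partial\le\frac12$ and $\|U(1+it)\|_1\le\frac12$ for all real $t$. We must bound $\|U(1/p)\|_p$.

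The function $R_nU$ takes values in a finite-dimensional subspace of $\Sc\cap\ker E$. Hence
\[
M(\vartheta)=\sup_t\|R_nU(\vartheta+it)\|_{1/\vartheta}<\infty\qquad(0<\vartheta\le1).
\]
We have $M(1)\le1$, and $\|R_nU(it)\|_\partial\le1$ by \eqref{Rn}. The functions $z\mapsto R_nU(\frac z2+it)$ and Proposition \ref{key} therefore show that
\[
M(1/p)\le c_pM(1/2)^{\frac2p}\qquad(p>2).
\]
Interpolation of $L_p$ spaces gives $M(1/2)\le M(1/4)^{2/3}$. Thus $M(1/4)\le c_4M(1/4)^{1/3}$, and so $M(1/4)\le c$. It follows that $M(1/p)\le c$ for $1<p\le4$ and $M(1/p)\le cc_p$ for $p\ge4$. These bounds do not depend on $n$. Since $R_nU(1/p)\to U(1/p)$ in $L_1+\N$ and $L_p^0$ is reflexive, $U(1/p)$ lies in $L_p^0$ with the same bound.

For general $q$, put $Y_q=[X,L_1^0]_{1/q}$. The reiteration theorem \cite{Cw} states that $[X,Y_q]_{q/p}=Y_p$ with equal norms. The inclusion $L_q^0\subset Y_q$ is bounded uniformly in $q$. Hence $[X,L_q^0]_{q/p}\subset Y_p\subset L_p^0$, with the asserted constants.
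\end{proof}

The order $p$ cannot be lowered. For the heat semigroup on the circle, $\log|1-z|$ belongs to $L_1^0$ and to all the BMO spaces above, while its $L_p$ norm is comparable to $p$. This completes the proof of Theorem \ref{main}.

\begin{cor}\label{Lp}
Let $1<p<\infty$ and $\frac\pi2<\theta<\pi$. For $\Phi\in H^\infty(\Sigma_\theta)$ and $x\in L_2\cap L_p$,
\[
\|\Phi(A)x\|_p\le c_{p,\theta}\|\Phi\|_\infty\|x\|_p .
\]
If $(T_t)$ is symmetric, one can take $c_{p,\theta}=c_\theta\max(p,p')$, and
\[
\|A^{is}x\|_p\le c_\theta\max(p,p')\,e^{\theta|s||1-\frac2p|}\|x\|_p\qquad(s\in\mathbb R).
\]
\end{cor}

\begin{proof}
For $p>2$, combine Theorem \ref{mult} and the $L_2$ bound with Theorem \ref{intpol} for $q=2$. For $p<2$, apply this to $(T_t^*)$ and dualize. For the last estimate, note that $|z^{is}|\le e^{\theta|s|}$ on $\Sigma_\theta$, and that $A^{is}$ is unitary on $L_2^0$ in the symmetric case.
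\end{proof}

\begin{rem}\rm
The following semigroups are covered by these results although they have no Markov dilation.

(i) Haagerup and Musat \cite{HM} found a semigroup of unital, trace preserving, completely positive maps on $M_4$ which are not factorizable for small $t>0$. A Markov dilation would make every $T_t$ factorizable. Our estimates hold for all tensor powers of this semigroup, with constants independent of the power.

(ii) If $S$ is a normal positive map with $S1\le1$ and $\tau\circ S\le\tau$, then $T_t=e^{-t(1-S)}$ satisfies our hypotheses. When $S$ is the transposition on $B(\ell_2)$, no $T_t$ with $t>0$ is completely positive.
\end{rem}

\medskip
{\bf Open problems.} Two questions are left unresolved here.

\medskip
(i) {\it The constant without symmetry.} Is the constant in Theorem \ref{main} of order $p$ for every positive semigroup? The detour through the square function in Section 5.2 does not give this.

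\medskip
(ii) {\it Other endpoints.} Junge and Mei also treat $bmo(\T)$ and $BMO(\Gamma)$, under a path continuity assumption on the dilation. These spaces need not satisfy \eqref{sandwich}. Can Lemma \ref{stop} be used to remove that assumption?

\end{document}
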